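\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\ct}{ct}
\numberwithin{equation}{section}

\title[M\"unzner's formula in arbitrary signature]{M\"unzner's formula and polyharmonic hypersurfaces in pseudo-Riemannian space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study hypersurfaces with constant principal curvatures in a non-flat pseudo-Riemannian space form. The dimension, the index and the Jordan form of the shape operator are arbitrary. We shall prove that, unless some principal curvature has multiplicity two, the principal curvatures obey M\"unzner's formula: they are cotangents of equally spaced angles and their multiplicities have period two. The exception cannot be removed. The proof rests on higher order Cartan identities, which we obtain by the method of stationary phase. As a first application, we reduce the $r$-harmonicity of these hypersurfaces to an algebraic equation in one variable. Finally, we shall show that a proper $r$-harmonic Lorentzian isoparametric hypersurface of anti-de Sitter space has dimension at most three, and that three-dimensional examples exist for all $r\geq2$.
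\end{abstract}
\maketitle

\section{Introduction}
Let $\varphi$ be a smooth map between pseudo-Riemannian manifolds, with tension field $\tau$ and rough Laplacian $\overline\Delta$. The map is \textit{$r$-harmonic} ($r\geq2$) if it is a critical point of $E_r$, where
\[
E_{2n}(\varphi)=\frac12\int\langle\overline\Delta^{n-1}\tau,\overline\Delta^{n-1}\tau\rangle\,dV,\qquad
E_{2n+1}(\varphi)=\frac12\int\langle\nabla\overline\Delta^{n-1}\tau,\nabla\overline\Delta^{n-1}\tau\rangle\,dV .
\]
For $r=2$ one speaks of \textit{biharmonic} maps. Minimal immersions are $r$-harmonic, and the other $r$-harmonic immersions are called \textit{proper}.

Let $M^m$ be a nondegenerate hypersurface of a space form $N^{m+1}_t(c)$ of index $t$ and curvature $c$. We denote by $\eta$ its unit normal, by $A$ its shape operator and by $\alpha=\varepsilon\trace A/m$ its mean curvature, where $\varepsilon=\langle\eta,\eta\rangle$. Our starting point is a criterion of Branding, Montaldo, Oniciuc and Ratto.

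\begin{theorem}\label{Th-BMOR}\cite{BMOR}
Assume that $\alpha\neq0$ and $\trace A^2$ are constant. Then $M^m$ is biharmonic if and only if $\varepsilon\trace A^2=mc$. For $r\geq3$, it is $r$-harmonic if and only if $\trace A^2=0$ or
\[
\varepsilon(\trace A^2)^2-mc\,\trace A^2-(r-2)m^2c\,\alpha^2=0 .
\]
\end{theorem}

The natural candidates for this criterion are the isoparametric hypersurfaces. In the round sphere, M\"unzner \cite{Mu1} proved that their $g$ distinct principal curvatures and the multiplicities satisfy
\begin{equation}\label{eq-classical}
\lambda_j=\cot\Big(\theta+\frac{(j-1)\pi}{g}\Big),\qquad m_{j+2}=m_j ,
\end{equation}
with indices modulo $g$. The study of $r$-harmonic isoparametric hypersurfaces in \cite{MOR} is based on this formula.

In indefinite signature $A$ may have non-real eigenvalues and Jordan blocks. Nomizu \cite{Nomizu} and Hahn \cite{Hahn} extended Cartan's identity \cite{Cartan} to a real principal curvature whose geometric and algebraic multiplicities agree. The Lorentzian case was studied, one Jordan form at a time, by Magid \cite{Magid} and Xiao \cite{Xiao}, and partial results for index two are due to Y.~Sasahara \cite{YS}. The classification theorems of \cite{BMOR,Liu} concern surfaces, or diagonalizable shape operators with at most two eigenvalues. The classical proof of \eqref{eq-classical} moves a unit normal of a focal submanifold to its opposite. This is impossible when the corresponding eigenspace of $A$ is totally null.

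The main goal of this paper is to prove \eqref{eq-classical} in every signature and for every Jordan form, under the only assumption that no multiplicity equals two. We then apply the result to $r$-harmonic hypersurfaces.

We point out two things which we do \textit{not} prove. We obtain no analogue of M\"unzner's second theorem $g\in\{1,2,3,4,6\}$, see \cite{Mu2}. Nor do we settle Chen's conjecture for general hypersurfaces of pseudo-Euclidean spaces, whose Riemannian version was recently established in \cite{FHY,Wang}.

The paper is organised as follows. In Section~\ref{Sec-prel} we fix the notation. In Section~\ref{Sec-results} we shall state the results, and Section~\ref{Sec-proofs} contains the proofs. The Appendix shows that multiplicity two must be excluded.

\section{Isoparametric hypersurfaces and their parallel families}\label{Sec-prel}
We refer to \cite{Neill} for pseudo-Riemannian geometry. Hypersurfaces are smooth, connected and nondegenerate, and $c\in\{0,\pm1\}$. As in \cite{Hahn}, $M^m$ is \textit{isoparametric} if the characteristic polynomial of $A$ is constant. This holds whenever the minimal polynomial is constant, which is the definition used in \cite{BMOR,Magid}. The \textit{principal curvatures} are the distinct roots $\lambda_1,\dots,\lambda_g\in\C$, and $m_1,\dots,m_g$ are their \textit{algebraic} multiplicities.

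We set $\kappa=\varepsilon c$. Multiplying the ambient metric by $\varepsilon$ does not change $A$. Thus, when we study principal curvatures, we may assume that $\langle\eta,\eta\rangle=1$ and that the ambient space is a pseudo-Euclidean space ($\kappa=0$) or a quadric $\langle x,x\rangle=\kappa$ in such a space. Define
\[
\sn''=-\kappa\sn,\quad \sn(0)=0,\quad\sn'(0)=1,\qquad \cn=\sn',\qquad\ct=\cn/\sn .
\]
The parallel hypersurfaces are given by $X(x,s)=\cn(s)\,x+\sn(s)\,\eta(x)$. In these coordinates the ambient metric is $ds^2+\langle J_s\,\cdot\,,J_s\,\cdot\,\rangle$, where $J_s=\cn(s)I-\sn(s)A$. If $M^m$ is isoparametric, then
\[
v(s)=\det J_s=\prod_{j=1}^g(\cn s-\lambda_j\sn s)^{m_j}
\]
does not depend on $x$. Therefore the ambient operator $L={\rm div}\grad$ is
\begin{equation}\label{eq-L}
L=\partial_s^2+h(s)\,\partial_s+L_s,\qquad h=\frac{v'}{v},\qquad L_s={\rm div}_M\big(J_s^{-2}\grad_M\,\cdot\,\big).
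\end{equation}
Each $L_s$ is formally self-adjoint for the volume element $dV$ of $M^m$.

If $\kappa\neq0$, we fix $\sqrt\kappa\in\{1,i\}$. A principal curvature with $\lambda_j^2\neq-\kappa$ can be written as
\[
\lambda_j=\sqrt\kappa\,\cot\theta_j,\qquad\theta_j\in\C/\pi\Z ,
\]
and we call $\theta_j$ its \textit{angle}. We say that $\theta_j$ is a \textit{mirror} if the reflection $\theta\mapsto2\theta_j-\theta$ preserves the set of angles and their multiplicities.

\section{Statement of the results}\label{Sec-results}
Our main result is the following.

\begin{theorem}\label{Th-main}
Let $M^m$ be an isoparametric hypersurface of $N^{m+1}_t(c)$, $c=\pm1$, with $g\geq2$ principal curvatures. Assume that $m_j\neq2$ for all $j$. Then, for a suitable ordering and some $\theta\in\C$,
\begin{equation}\label{eq-main}
\lambda_j=\sqrt\kappa\,\cot\Big(\theta+\frac{(j-1)\pi}{g}\Big),\qquad m_{j+2}=m_j\qquad(j\bmod g).
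\end{equation}
If $\kappa=1$, then $\theta$ is real.
\end{theorem}

The geometric part of the proof is the next theorem, in which there is no restriction on the multiplicities.

\begin{theorem}\label{Th-Cartan}
Let $M^m$ be any isoparametric hypersurface of $N^{m+1}_t(c)$, let $\lambda_j$ be a principal curvature and let $p$ be an odd positive integer. If $m_j$ is odd, or if $p<m_j$, then
\begin{equation}\label{eq-Cartan}
\sum_{k\neq j}m_k\left(\frac{\kappa+\lambda_j\lambda_k}{\lambda_j-\lambda_k}\right)^{p}=0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor-mirror}
If $c\neq0$ and $g\geq2$, then every principal curvature has an angle, and all the angles have the same imaginary part. The angles of odd multiplicity are mirrors and are equally spaced.
\end{corollary}

\begin{remark}
Our contribution in Theorem~\ref{Th-Cartan} is the range $p\geq3$. The case $p=1$ is Cartan's identity, which comes out of the same proof. When all the multiplicities are even, equations \eqref{eq-Cartan} also occur in the theory of planar Baker--Akhiezer arrangements (see \cite{CFV,FJ}). We borrow from that theory the idea that a meromorphic formal eigenfunction forces parity conditions at the poles. In particular, Lemma~\ref{Lemma-residue} is a variant of the criterion of Duistermaat and Gr\"unbaum \cite{DG}. Averaging eigenfunctions over compact leaves is a standard Riemannian tool (see \cite{LR}, for instance). Here we replace it by stationary phase at a single point.
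\end{remark}

Next, we turn to $r$-harmonicity. The following result is the counterpart of the reduction carried out in \cite{MOR} for the round sphere.

\begin{theorem}\label{Th-r}
Let $M^m$ be as in Theorem~\ref{Th-main} and non-minimal. Set $y=\cot(g\theta/2)$ and
\[
T=\frac g2\Big(m_1y-\frac{m_2}{y}\Big),\qquad
S=\Big(\frac g2-1\Big)m+\frac{g^2}{4}\Big(m_1y^2+\frac{m_2}{y^2}\Big).
\]
Then $M^m$ is biharmonic if and only if $S=m$. For $r\geq3$, it is $r$-harmonic if and only if $S=0$ or $S(S-m)=(r-2)T^2$.

Assume moreover that $\varepsilon c=1$. If $M^m$ is $r$-harmonic with $r\leq4$, then $g=2$. It is biharmonic if and only if its principal curvatures are $1$ and $-1$.
\end{theorem}

The proper $r$-harmonic isoparametric surfaces of $\mathbb H^3_1$ were classified in \cite{BMOR}. The Lorentzian ones are complex circles, and none of them is biharmonic. We can now treat all the higher dimensions, with no assumption on the multiplicities.

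\begin{theorem}\label{Th-AdS}
A Lorentzian isoparametric hypersurface $M^m_1$ of $\mathbb H^{m+1}_1$, $m\geq3$, is proper $r$-harmonic if and only if $m=3$, its principal curvatures are
\begin{equation}\label{eq-tanh}
\tanh\beta,\qquad\tanh\Big(\beta\pm\frac{i\pi}{3}\Big)\qquad(\beta\in\R),
\end{equation}
and its mean curvature $\alpha=\tanh3\beta$ satisfies
\begin{enumerate}
\item $\alpha^2=1/3$, if $r=2$;
\item $\alpha^2=2/3$, if $r\geq3$.
\end{enumerate}
\end{theorem}

\begin{example}
Every value of $\beta$ in \eqref{eq-tanh} is realised by an isotropy orbit of the kind studied in \cite{Hahn2}. Identify $\R^5_2$ with the traceless self-adjoint endomorphisms of $\R^3_1$, with $\langle Y,Z\rangle=\trace(YZ)$. Let $Y$ and $\eta$ be commuting elements whose eigenvalues are, for $k=0,\pm1$,
\[
y_k=\sqrt{2/3}\,\sinh(\beta+2\pi ik/3),\qquad\eta_k=-\sqrt{2/3}\,\cosh(\beta+2\pi ik/3).
\]
Then $\langle Y,Y\rangle=-1$, $\langle Y,\eta\rangle=0$ and $\langle\eta,\eta\rangle=1$. The $y_k$ are distinct, so the orbit of $Y$ under conjugation by $SO_0(2,1)$ is a Lorentzian hypersurface of $\mathbb H^4_1$ with unit normal $\eta$. We have $A[K,Y]=-[K,\eta]$ for $K\in\mathfrak{so}(2,1)$. Hence the principal curvatures are
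\[
-\frac{\eta_j-\eta_k}{y_j-y_k}=\tanh\Big(\beta+\frac{i\pi(j+k)}3\Big),\qquad j<k .
\]
In particular, $\mathbb H^4_1$ contains a proper biharmonic hypersurface with three distinct principal curvatures.
\end{example}

\section{Proofs}\label{Sec-proofs}
Let $\mathcal K$ be the field of rational functions of $\sn s$ and $\cn s$, with complex coefficients. Its elements are meromorphic on $\C$. We set
\[
W=\frac{h'}2+\frac{h^2}4+\frac{\kappa m^2}{4}.
\]

\begin{lemma}\label{Lemma-phase}
There exist $b_0=1,b_1,b_2,\ldots\in\mathcal K$ such that
\begin{equation}\label{eq-rec}
2b_{n+1}'=Wb_n-b_n''\qquad(n\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0\in M^m$ and a small $s_0>0$, so that $v(-s_0)\neq0$, and put $o=X(x_0,-s_0)$. Near $x_0$, the distance $\rho$ from $o$ is the smooth function defined by
\begin{equation}\label{eq-rho}
\frac12\langle y-o,y-o\rangle=\int_0^{\rho(y)}\sn,\qquad\rho(x_0)=s_0 .
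\end{equation}
It satisfies $\langle\grad\rho,\grad\rho\rangle=1$ and $\nabla d\rho=\ct\rho\,(\langle\,,\rangle-d\rho\otimes d\rho)$.

\textit{Approximate eigenfunctions.} For $\omega>0$, let $P=L+\omega^2-\kappa m^2/4$. For a function $f$ of $\rho$ we have
\[
P\big(\sn^{-m/2}f\big)=\sn^{-m/2}\big(f''+\omega^2f-W_0f\big),\qquad W_0=\frac{m(m-2)}{4\sn^2}.
\]
If $a$ is a polynomial in $\ct$, then $W_0a-a''$ is such a polynomial multiplied by $\ct'=-\sn^{-2}$. Hence there are polynomials $a_0=1,a_1,\dots$ in $\ct$ with $2a_{n+1}'=W_0a_n-a_n''$. We put
\[
\psi_N=e^{i\omega\rho}\,\sn^{-m/2}(\rho)\sum_{n=0}^Na_n(\rho)\,(i\omega)^{-n}.
\]
Then $P\psi_N$ is $\omega^{-N}e^{i\omega\rho}$ times a smooth function independent of $\omega$.

\textit{The phase.} For $s$ real and small, let $\phi(x,s)=\rho(X(x,s))$. Along the normal geodesic through $x_0$ we have $\grad\rho=\partial_s$. Thus $\phi(x_0,s)=s+s_0$, and $x_0$ is a critical point of $\phi(\cdot,s)$. The parallel hypersurface has shape operator $-J_s'J_s^{-1}$, so the Hessian of $\phi(\cdot,s)$ at $x_0$ is
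\[
Q_s=\big\langle(\ct(s+s_0)J_s-J_s')\,\cdot\,,J_s\,\cdot\,\big\rangle=\frac{\langle J_{-s_0}\,\cdot\,,J_s\,\cdot\,\rangle}{\sn(s+s_0)}.
\]
In a fixed chart, $\det Q_s$ is a non-zero constant times $v(s)\sn^{-m}(s+s_0)$. Moreover, repeated differentiation of \eqref{eq-rho} shows that all the $x$-derivatives of $\phi$ of positive order, evaluated at $x_0$, belong to $\mathcal K$.

\textit{Averaging.} Choose a cut-off function $\chi$ on $M^m$, equal to $1$ near $x_0$, whose support contains no other critical point of $\phi(\cdot,s)$ for small $s$. Set
\[
I(s,\omega)=\int_M\chi(x)\,\psi_N(X(x,s))\,dV .
\]
The stationary phase formula \cite[Theorems 7.7.1 and 7.7.5]{Hor} states that, for $f$ with the same support and $\omega\to\infty$,
\[
\int e^{i\omega\phi}f\,dx\sim C\,\omega^{-m/2}\,|\det Q_s|^{-1/2}\,e^{i\omega\phi(x_0,s)}\sum_{n\geq0}\omega^{-n}\Lambda_nf .
\]
Here $C\neq0$ depends only on $m$ and on the signature of $Q_s$, and $\Lambda_0f=f(x_0)$. Each $\Lambda_nf$ is a linear combination of derivatives of $f$ at $x_0$. Its coefficients are polynomials in the entries of $Q_s^{-1}$ and in the derivatives of $\phi$ at $x_0$ of order at least $3$. In our case the factors $\sn^{\pm m/2}(s+s_0)$ cancel, and we obtain
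\begin{equation}\label{eq-I}
I\sim C'\,\omega^{-m/2}\,e^{i\omega(s+s_0)}\,v(s)^{-1/2}\sum_{n\geq0}b_n(s)\,(i\omega)^{-n},
\end{equation}
where $C'\neq0$, $b_0=1$, $b_n\in\mathcal K$, and $b_n$ does not depend on $N$ for $N\geq n$. The expansion is uniform in $s$. It can be differentiated term by term, because the $s$-derivatives of $I$ are sums of integrals of the same kind multiplied by powers of $\omega$.

On the other hand, by \eqref{eq-L} and the self-adjointness of $L_s$,
\[
\Big(\partial_s^2+h\,\partial_s+\omega^2-\frac{\kappa m^2}4\Big)I=\int_M\chi\,P\psi_N\,dV-\int_M(L_s\chi)\,\psi_N\,dV .
\]
The right-hand side is $O(\omega^{-N-m/2})$, since $L_s\chi$ vanishes near $x_0$. Substituting \eqref{eq-I}, we find \eqref{eq-rec} for $n<N$ and small real $s$. As $N$ is arbitrary and both sides of \eqref{eq-rec} are meromorphic, the proof is complete.
\end{proof}

\begin{lemma}\label{Lemma-residue}
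Let $\mu$ be a positive integer, $h=\mu/s+\sum_{n\geq0}h_ns^n$ and $W=h'/2+h^2/4+{\rm const}$. Assume that \eqref{eq-rec} has a solution $b_0=1,b_1,\dots$ which is meromorphic near $0$. If $h_{2q}$ is the first non-zero coefficient of even index, then $\mu$ is even and $\mu\leq2q$.
\end{lemma}

\begin{proof}
Put $l=\mu/2$ and $\gamma=l(l-1)$. Then $W=\gamma s^{-2}+O(s^{-1})$ and
\begin{equation}\label{eq-Wodd}
W(s)-W(-s)=2(q+l)\,h_{2q}\,s^{2q-1}+O(s^{2q+1}).
\end{equation}
By induction, $b_n=\beta_ns^{-n}+O(s^{1-n})$, where $\beta_0=1$ and
\[
2(n+1)\beta_{n+1}=\big(n(n+1)-\gamma\big)\beta_n .
\]
Thus $Y(z)=e^z\sum\beta_nz^{-n}$ is a formal solution of $Y''=(1+\gamma z^{-2})Y$, and so is $Y(-z)$. Their product $R=\sum R_nz^{-2n}$ therefore satisfies $R'''=4(1+\gamma z^{-2})R'-4\gamma z^{-3}R$. This gives
\begin{equation}\label{eq-R}
R_0=1,\qquad R_{n+1}=\frac{2n+1}{2n+2}\,(n+l)(n+1-l)\,R_n .
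\end{equation}

Now let $f(s)=e^{zs}\sum b_n(s)z^{-n}$ and $f_*(s)=f(-s)$. By \eqref{eq-rec}, $f''=(z^2+W)f$, where primes now denote $s$-derivatives. Hence
\[
(f'f_*-ff_*')'=\big(W(s)-W(-s)\big)\,ff_* .
\]
The exponentials cancel, so this is an identity of Laurent series in $z^{-1}$ with meromorphic coefficients. Each coefficient on the right is a derivative, and so has no residue at $s=0$. The coefficient of $z^{-2q}$ in $ff_*$ is $R_qs^{-2q}+O(s^{1-2q})$. By \eqref{eq-Wodd}, $R_q=0$. Then \eqref{eq-R} gives $l\in\{1,\dots,q\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-Cartan}]
Denote the sum in \eqref{eq-Cartan} by $C_p=\sum_{k\neq j}m_k\mu_k^p$.

First, suppose that $\lambda_j^2\neq-\kappa$. Then $\lambda_j=\ct s_j$ for some $s_j\in\C$, and the addition formulas give
\[
v(s_j+s)={\rm const}\cdot\sn^{m_j}(s)\prod_{k\neq j}(\cn s-\mu_k\sn s)^{m_k}.
\]
Hence $h(s_j+s)$ has residue $m_j$ at $s=0$, and its even part is
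\begin{equation}\label{eq-even}
-\frac{d}{ds}\sum_{p\ {\rm odd}}\frac{C_p}{p}\Big(\frac{\sn s}{\cn s}\Big)^p .
\end{equation}
If $p$ is the least odd integer with $C_p\neq0$, this even part starts with $-C_ps^{p-1}$. By Lemmas~\ref{Lemma-phase} and \ref{Lemma-residue}, $m_j$ is then even and $m_j<p$, as required.

Next, suppose that $\lambda_j^2=-\kappa$. If $\kappa=0$, all the $\mu_k$ vanish. If $\kappa\neq0$, put $\zeta=\sqrt\kappa\,s$. The factor $\cn s-\lambda_j\sn s$ of $v$ is one of the two exponentials $e^{\pm i\zeta}$, while every other factor contains the opposite exponential with a non-zero coefficient. Therefore, as ${\rm Im}\,\zeta$ tends to the appropriate one of $\pm\infty$, we have, uniformly,
\[
h^2\to-\kappa(m-2m_j)^2,\qquad h'\to0,\qquad W\to\kappa\,m_j(m-m_j).
\]
But $W=2b_1'$ and $b_1$ is $2\pi$-periodic in $\zeta$, so $W$ has mean zero on horizontal periods. Thus $m_j=m$, and the sum in \eqref{eq-Cartan} is empty.
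\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-mirror}]
We have just seen that $\lambda_j^2\neq-\kappa$ when $g\geq2$. In terms of angles, \eqref{eq-Cartan} reads
\begin{equation}\label{eq-cot}
\sum_{k\neq j}m_k\cot^p(\theta_j-\theta_k)=0 .
\end{equation}
Take $p=1$ and choose $j$ with ${\rm Im}\,\theta_j$ maximal. Since ${\rm Im}\cot z<0$ for ${\rm Im}\,z>0$, all the imaginary parts agree.

If $m_j$ is odd, \eqref{eq-cot} holds for all odd $p$. The numbers $\cot(\theta_j-\theta_k)$, with their multiplicities, are then symmetric about $0$, so $\theta_j$ is a mirror. The reflection in $\theta_j$ exchanges the angles of odd multiplicity which precede and follow it. Hence these angles are equally spaced.
\end{proof}

To prove Theorem~\ref{Th-main} we must deal with the even multiplicities, for which only finitely many identities are available. We shall use a maximum principle. Assume from now on the hypotheses of that theorem.

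After a translation, the angles are real. They lift to a discrete $\pi$-periodic set $\Theta\subset\R$. We give a lift $\theta$ of $\theta_j$ the \textit{weight} $l_\theta=l_j=m_j/2$. Thus either $l_\theta=1/2$, in which case we call $\theta$ \textit{simple}, or $l_\theta>1$. A point which is not a mirror has integer weight at least $2$. We set
\[
f(z)=\sum_jl_j\cot(z-\theta_j),\qquad u(z)=\sum_j\cot(z-\theta_j),
\]
\[
D_\theta=D_j=\sum_{k\neq j}\cot(\theta_j-\theta_k),\qquad D^*=\max_j|D_j| .
\]
The reflection in a mirror changes the sign of $D$, so $D$ vanishes at mirrors. Our aim is to show that $D^*=0$.

Let $\sigma\in\Theta$ have integer weight $l$. As in \eqref{eq-even}, the identities \eqref{eq-cot} at $\sigma$, for odd $p<2l$, say exactly that the even part of $f(\sigma+z)$ is $O(z^{2l})$. By the partial fraction expansion of the cotangent, this is also equivalent to
\begin{equation}\label{eq-lattice}
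\sum_{\theta\in\Theta\setminus\{\sigma\}}\frac{l_\theta}{(\theta-\sigma)^p}=0\qquad(p\ \text{odd},\ p<2l),
\end{equation}
with symmetric summation for $p=1$. We shall also need
\begin{equation}\label{eq-Riccati}
\begin{split}
u'+u^2&=2\sum_jD_j\cot(z-\theta_j)+{\rm const},\\
f'+fu&=\sum_jl_jD_j\cot(z-\theta_j)+{\rm const}.
\end{split}
\end{equation}
Indeed, in each line the two sides are periodic, are bounded as ${\rm Im}\,z\to\pm\infty$, and have the same principal parts. For the second line this uses \eqref{eq-cot} with $p=1$.

\begin{lemma}\label{Lemma-max}
Let $\sigma\in\Theta$ have integer weight $l\geq2$, and let $D_\sigma+\sum_{n\geq1}E_nz^{2n}$ be the even part of $u(\sigma+z)$. Then
\begin{equation}\label{eq-max}
\sum_{\theta\in\Theta\setminus\{\sigma\}}(l_\theta-1)\left(\frac{D_\sigma-D_\theta}{(\theta-\sigma)^{2l-2}}+\sum_{n=1}^{l-2}\frac{E_n}{(\theta-\sigma)^{2l-2-2n}}\right)=0 .
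\end{equation}
Moreover, if $D_\sigma=D^*$, then $E_n\geq0$ for all $n$.
\end{lemma}

\begin{proof}
Put $Z=z^2$, $E=\sum_{n\geq1} E_nZ^n$ and
\[
x_\theta=\frac{Z}{(\theta-\sigma)^2-Z}=\sum_{n\geq1}\frac{Z^n}{(\theta-\sigma)^{2n}} .
\]
For any coefficients $c_j$, extended periodically to $\Theta$, the odd part of the function $\sum c_j\cot(\sigma+z-\theta_j)$ is $z^{-1}(c_\sigma-\sum_{\theta\neq\sigma}c_\theta x_\theta)$. We take odd parts at $\sigma$ in \eqref{eq-Riccati} and multiply by $z$. Since the even part of $f(\sigma+z)$ is $O(Z^l)$, we obtain
\begin{align*}
Z\frac{dE}{dZ}+E&=\sum_{\theta\neq\sigma}x_\theta\,(E+D_\sigma-D_\theta),\\
l\,E&=\sum_{\theta\neq\sigma}l_\theta\,x_\theta\,(E+D_\sigma-D_\theta)+O(Z^l).
\end{align*}
On both left-hand sides the coefficient of $Z^{l-1}$ is $lE_{l-1}$. Subtracting these coefficients gives \eqref{eq-max}. If $D_\sigma=D^*$, the first equation gives $E_n\geq0$ by induction on $n$.
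\end{proof}

The factor $l_\theta-1$ in \eqref{eq-max} is negative only at simple points. The next lemma will allow us to compensate for these terms.

\begin{lemma}\label{Lemma-simple}
Assume that $D^*>0$. Then the two neighbours in $\Theta$ of a simple point have weight $2$, are not adjacent to another simple point, and satisfy $|D|\leq\frac{28}{29}D^*$.
\end{lemma}

\begin{proof}
Two consecutive points cannot both be mirrors, for otherwise $\Theta$ would be equally spaced and $D^*=0$. A simple point is a mirror, so it is enough to consider its right neighbour. This is not a mirror, and so has integer weight $l\geq2$. We choose an affine coordinate in which the simple point is $-1$ and this neighbour is $0$. Equations \eqref{eq-lattice} are not affected. Let $d_0>0$ be the next point of $\Theta$.

\textit{Step 1: $d_0$ is not a mirror.} Otherwise, $\Theta$ is the orbit of $\{-1,0,d_0\}$ under the reflections in $-1$ and $d_0$. Map $[-1,d_0]$ affinely onto $[0,\pi/2]$. The configuration becomes $0,\pi/2,\pm\vartheta$ modulo $\pi$, with multiplicities $1,\mu,2l,2l$ for some $\mu$. With $y=\cot\vartheta$, the identities at $\vartheta$ are
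\[
y^p+\mu\Big(-\frac1y\Big)^p+2l\Big(\frac{y^2-1}{2y}\Big)^p=0\qquad(p\ \text{odd},\ p<2l).
\]
If $l\geq3$, we use $p=1,3,5$ and group together the terms whose bases have the same non-zero square. By a Vandermonde determinant, the three bases with their multiplicities are symmetric about $0$. If $l=2$, then $p=1$ gives $\mu=3y^2-2$, and $p=3$ becomes $(y^2-1)^2(y^2+1)=0$, so that $y=\mu=1$. In both cases $\vartheta$ is a mirror, a contradiction. In particular, $d_0$ has weight at least $2$.

\textit{Step 2: $l=2$.} For $d>0$, let $F_p(d)=d^{-p}-(d+2)^{-p}$, a positive decreasing function. Pairing $d$ with its mirror image $-d-2$ in \eqref{eq-lattice}, we get
\begin{equation}\label{eq-F}
\sum_{d\in\Theta,\ d>0}l_d\,F_p(d)=\frac12+\frac{l}{2^p}\qquad(p\ \text{odd},\ 3\leq p<2l).
\end{equation}
Suppose that $l\geq3$ and take $p=2l-1$. The ratio $F_p/F_{p-2}$ is decreasing: up to a constant factor, it is the mean of $x^{-2}$ over $[d,d+2]$ with weight $x^{1-p}$. Now, if $d_*>0$ satisfies
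\begin{equation}\label{eq-dstar}
2F_p(d_*)>\frac12+\frac l{2^p},
\end{equation}
then $d_0>d_*$ by \eqref{eq-F} and Step~1. Using \eqref{eq-F} for $p$ and $p-2$, we deduce
\begin{equation}\label{eq-ratio}
\frac{1+l\,4^{1-l}}{1+l\,4^{2-l}}\leq\frac{F_p(d_*)}{F_{p-2}(d_*)} .
\end{equation}

If $l=3$, we take $d_*=5/4$. Then $0.324<F_5(d_*)<0.325$ and $F_3(d_*)>0.482$. So \eqref{eq-dstar} holds, and \eqref{eq-ratio} gives $19/28<0.675$, which is false.

If $l\geq4$, we take $d_*=1+1/p$. Then $F_p(d_*)>e^{-1}-3^{-7}>17/64$, so \eqref{eq-dstar} holds. Since $d_*/(d_*+2)<2/5$, inequality \eqref{eq-ratio} gives
\[
\big(1-3l\,4^{1-l}\big)\big(1-(2/5)^{2l-3}\big)\leq\Big(1-\frac1{2l}\Big)^2\leq1-\frac{15}{16\,l}.
\]
Hence $3l^24^{1-l}+l(2/5)^{2l-3}\geq15/16$. This is false, because the left-hand side is decreasing for $l\geq4$ and is less than $0.8$ for $l=4$.

Thus $l=2$. Now \eqref{eq-F} with $p=3$ gives $F_3(d_0)\leq3/8<F_3(4/3)$, so $d_0>4/3$.

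\textit{Step 3: the bound on $D$.} Steps 1 and 2 apply to every simple point. Therefore the simple points are the midpoints of pairwise disjoint \textit{triples} of consecutive points, with weights $2,\frac12,2$.

We apply \eqref{eq-max} at $\sigma=0$. For $l=2$ it is homogeneous, so it holds in our coordinate. The points $-1$ and $-2$ contribute $-\frac12D_\sigma+\frac14\cdot2D_\sigma=0$. Pairing the other points as before, and writing $G(d)=d^{-2}+(d+2)^{-2}$, we obtain
\[
D_\sigma\sum_{d>0}(l_d-1)\,G(d)=\sum_{d>0}(l_d-1)\,D_d\,F_2(d).
\]
Let $\Sigma>0$ be the sum of $(l_d-1)G(d)$ over the non-simple points $d>0$. Since $G$ is convex, the term $-\frac12G$ at a simple point is at least $-\frac14$ times the sum of the terms at its two neighbours. So the sum on the left is at least $\frac34\Sigma$. On the right, $D_d=0$ at simple points, and $F_2\leq\frac{21}{29}G$ for $d\geq4/3$. Therefore $\frac34|D_\sigma|\leq\frac{21}{29}D^*$, which is the required bound.
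\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-main}]
Suppose that $D^*>0$. Replacing $\Theta$ by $-\Theta$ if necessary, we can choose $\sigma\in\Theta$ with $D_\sigma=D^*$. This point is not a mirror, so its weight is an integer $l\geq2$. By Lemma~\ref{Lemma-simple}, it lies in no triple. We shall show that the left-hand side of \eqref{eq-max} is positive.

By Lemma~\ref{Lemma-max}, every non-simple point gives a non-negative term. If there are no simple points, some term is positive, because $\sum_jD_j=0$.

Now consider a triple and an integer $n\geq1$. Let $w_-,w_0,w_+$ be the values of $(\theta-\sigma)^{-2n}$ at its three points. By logarithmic convexity, $w_-w_+\geq w_0^2$. Hence $w_-+w_+-\frac12w_0>0$, and so the terms containing the $E_n$ have a non-negative sum over the triple. The values of $D$ on the triple are $-b,0,b$, with $|b|\leq\frac{28}{29}D^*$. Taking $n=l-1$, the remaining terms add up to
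\[
(D^*+b)\,w_-+(D^*-b)\,w_+-\frac{D^*}2\,w_0\ \geq\ \Big(\frac{2\sqrt{57}}{29}-\frac12\Big)D^*w_0>0 .
\]
This contradicts \eqref{eq-max}. Thus $D^*=0$.

Let $\Pi=\prod_j\sin(z-\theta_j)$. By \eqref{eq-Riccati}, $\Pi''/\Pi=u'+u^2$ is constant. Letting ${\rm Im}\,z\to\infty$, we see that this constant is $-g^2$. So $\Pi$ is a multiple of $\sin g(z-\theta_1)$, and the angles are equally spaced. By the second line of \eqref{eq-Riccati}, $(f\Pi)'$ is a multiple of $\Pi$. Hence, for some constants $c_1,c_2$,
\[
f(z)=\frac{c_1\cos g(z-\theta_1)+c_2}{\sin g(z-\theta_1)} .
\]
The residue of $f$ at $\theta_1+j\pi/g$ is $(c_1+(-1)^jc_2)/g$, so the multiplicities have period two. This proves \eqref{eq-main}.

Finally, if $\kappa=1$, the original set of angles is invariant under complex conjugation. Their common imaginary part is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-r}]
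As a function of $\theta$, the product $\prod_j\sin^{m_j}(\theta+(j-1)\pi/g)$ is a constant multiple of $\sin^{m_1}(g\theta/2)\cos^{m_2}(g\theta/2)$. Taking two logarithmic derivatives, we find $\trace A=\sqrt\kappa\,T$ and $\trace A^2=\kappa S$. The first assertions now follow from Theorem~\ref{Th-BMOR}.

Let $\kappa=1$, so that $y$ is real. If $g=3$, then $m_1=m_2$ and $S=2m+3T^2/m$. If $g\geq4$, then $m_1,m_2<m/2$, and so
\[
T^2\leq\frac{g^2}4\Big(m_1^2y^2+\frac{m_2^2}{y^2}\Big)<\frac m2\,(S-m).
\]
In both cases $S>m$ and $S(S-m)>2T^2$, which excludes $r\leq4$. If $g=2$, then $S-m=(y^2-1)T/y$ with $T\neq0$. Thus $S=m$ exactly when $y=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-AdS}]
Here $\varepsilon=1$ and $c=-1$. Assume that $M^m_1$ is proper $r$-harmonic. Theorem~\ref{Th-BMOR} gives $\trace A^2\leq0$, while $\trace A\neq0$. So $A$ has a non-real eigenvalue. In Lorentzian signature there is then exactly one conjugate pair of non-real eigenvalues, and both have multiplicity one (see \cite[Chapter 9]{Neill}).

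By Corollary~\ref{Cor-mirror}, we can write $\lambda_j=\tanh(\beta+i\vartheta_j)$ with $\beta\in\R$ and $\vartheta_j\in\R/\pi\Z$. The $\vartheta_j$ are the angles, up to sign and translation. If $\beta=0$, all the $\lambda_j$ are imaginary and $\trace A=0$. So $\beta\neq0$, and $\lambda_j$ is real exactly when $\vartheta_j\in\{0,\pi/2\}$. In particular, the number $q$ of odd multiplicities is $2$, $3$ or $4$. The corresponding $\vartheta_j$ are equally spaced mirrors.

If $q$ is even, the non-real pair has $\vartheta=\pm\pi/4$, and so has modulus one. The reflection in $\pi/4$ exchanges $0$ and $\pi/2$. Hence these have the same multiplicity $\mu$, and $\mu\geq1$ because $m\geq3$. Then
\[
\trace A^2\geq\mu\,(\tanh^2\beta+\coth^2\beta)-2>0,
\]
a contradiction.

Thus $q=3$, and these three mirrors are $\{0,\pm\pi/3\}$ or $\{\pi/2,\pm\pi/6\}$. Their reflections permute them transitively, so they all have multiplicity one. The other value in $\{0,\pi/2\}$ cannot occur, since its mirror images would give further non-real eigenvalues. Hence $m=3$. In the two cases we find $\alpha=\tanh3\beta$ and $\alpha=\coth3\beta$ respectively, and in both
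\[
\trace A^2=3-\frac{d}{d\beta}(3\alpha)=9\alpha^2-6 .
\]
Since $\trace A^2\leq0$, only the first case is possible, and this is \eqref{eq-tanh}.

It remains to apply Theorem~\ref{Th-BMOR} to \eqref{eq-tanh}. For $r=2$ the condition is $9\alpha^2-6=-3$, that is, $\alpha^2=1/3$. For $r\geq3$ it is $\alpha^2=2/3$ or
\[
9\alpha^4+(r-11)\alpha^2+2=0 .
\]
The last equation has no real root, because its left-hand side is at least $9\alpha^4-8\alpha^2+2>0$.
\end{proof}

\appendix
\section{}
The only purpose of this appendix is to check that the hypothesis $m_j\neq2$ in Theorem~\ref{Th-main} is needed. We write the points of $\R^7_2$ as $(w,u,\xi)\in\R^3\times\R^2\times\R^2$, with quadratic form $|w|^2+2u\cdot\xi$. Let
\[
U(w)=\sum_{k=1}^3w_kB_k=\begin{bmatrix}\sqrt2\,w_3+w_1&w_2\\ w_2&\sqrt2\,w_3-w_1\end{bmatrix}.
\]
For $a\in\R^2$, define a skew-adjoint endomorphism by
\[
K_a(w,u,\xi)=\Big(-\sum_k(\xi\cdot B_ka)\,e_k,\ U(w)a,\ 0\Big).
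\]
The $K_a$ commute, because $\sum_k\det B_k=0$.

Let $w$ run over the circle of colatitude $\vartheta\in(0,\pi)$ in the unit sphere of $\R^3$, where $\det U(w)=3\cos^2\vartheta-1\neq0$. The points $\exp K_a\,(w,0,\xi)$ form an immersed hypersurface $M^5$ of $\mathbb S^6_2$. In the coordinates given by $a$, $\xi$ and the longitude of $w$, its Gram determinant is $\sin^2\vartheta\,(\det U(w))^2$. With $n=\partial w/\partial\vartheta$, its unit normal is
\[
\eta=\exp K_a\,\big(n,\,0,\,U(w)^{-1}U(n)\xi\big).
\]
The parallel map replaces $w$ by $w_s=\cos s\,w+\sin s\,n$ and $\xi$ by $U(w)^{-1}U(w_s)\xi$. Therefore
\[
v(s)={\rm const}\cdot\sin(\vartheta+s)\,\big(3\cos^2(\vartheta+s)-1\big)^2 .
\]
Thus $M^5$ is isoparametric with multiplicities $1,2,2$. Up to translation its angles are $0$ and $\pm\arccos(1/\sqrt3)$, and these are not equally spaced.

\begin{thebibliography}{99}
\bibitem{BMOR} V.~Branding, S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into pseudo-Riemannian space forms. arXiv:2106.07888.

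\bibitem{Cartan} \'E.~Cartan. Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante. {\em Ann. Mat. Pura Appl.} 17 (1938), 177--191.

\bibitem{CFV} O.A.~Chalykh, M.V.~Feigin, A.P.~Veselov. Multidimensional Baker--Akhiezer functions and Huygens' principle. {\em Comm. Math. Phys.} 206 (1999), 533--566.

\bibitem{DG} J.J.~Duistermaat, F.A.~Gr\"unbaum. Differential equations in the spectral parameter. {\em Comm. Math. Phys.} 103 (1986), 177--240.

\bibitem{FJ} M.~Feigin, D.~Johnston. A class of Baker--Akhiezer arrangements. {\em Comm. Math. Phys.} 328 (2014), 1117--1157.

\bibitem{FHY} Y.~Fu, M.-C.~Hong, D.~Yang. Biharmonic hypersurfaces in space forms. arXiv:2610.04165.

\bibitem{Hahn} J.~Hahn. Isoparametric hypersurfaces in the pseudo-Riemannian space forms. {\em Math. Z.} 187 (1984), 195--208.

\bibitem{Hahn2} J.~Hahn. Isotropy representations of semisimple symmetric spaces and homogeneous hypersurfaces. {\em J. Math. Soc. Japan} 40 (1988), 271--288.

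\bibitem{Hor} L.~H\"ormander. The analysis of linear partial differential operators I. Second edition. Springer (1990).

\bibitem{Liu} J.~Liu, L.~Du. Classification of proper biharmonic hypersurfaces in pseudo-Riemannian space forms. {\em Differential Geom. Appl.} 41 (2015), 110--122.

\bibitem{LR} A.~Lytchak, M.~Radeschi. Algebraic nature of singular Riemannian foliations in spheres. {\em J. Reine Angew. Math.} 744 (2018), 265--273.

\bibitem{Magid} M.A.~Magid. Lorentzian isoparametric hypersurfaces. {\em Pacific J. Math.} 118 (1985), 165--197.

\bibitem{MOR} S.~Montaldo, C.~Oniciuc, A.~Ratto. Polyharmonic hypersurfaces into space forms. arXiv:1912.10790.

\bibitem{Mu1} H.F.~M\"unzner. Isoparametrische Hyperfl\"achen in Sph\"aren. {\em Math. Ann.} 251 (1980), 57--71.

\bibitem{Mu2} H.F.~M\"unzner. Isoparametrische Hyperfl\"achen in Sph\"aren II. {\em Math. Ann.} 256 (1981), 215--232.

\bibitem{Nomizu} K.~Nomizu. On isoparametric hypersurfaces in the Lorentzian space forms. {\em Japan. J. Math.} 7 (1981), 217--226.

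\bibitem{Neill} B.~O'Neill. Semi-Riemannian geometry with applications to relativity. Academic Press (1983).

\bibitem{YS} Y.~Sasahara. 4-dimensional isoparametric hypersurfaces of index 2 in the pseudo-Riemannian space forms. arXiv:2403.11165.

\bibitem{Wang} Z.~Wang. Minimality and nonlinear spectral rigidity of hypersurfaces in real space forms. arXiv:2610.00214.

\bibitem{Xiao} L.~Xiao. Lorentzian isoparametric hypersurfaces in $\mathbb H^{n+1}_1$. {\em Pacific J. Math.} 189 (1999), 377--397.
\end{thebibliography}
\end{document}
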